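\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}

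\title[The recognizable universe]{The recognizable universe:\\ Determinacy, measurable cardinals and $M_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of ordinals is \emph{recognizable} if some ordinal Turing machine with ordinal parameters accepts it and rejects all other candidates. The \emph{recognizable universe} $\RR$ consists of the sets which are constructible from a recognizable set. Carl, Schlicht and Welch described recognizability for subsets of countable ordinals in terms of $M^\infty$, the model left behind when the least measurable cardinal of $M_1$ is iterated out of the universe. Their main open question concerns arbitrary sets of ordinals. We prove the following.
\begin{itemize}
\item The axiom of determinacy implies that $\RR=M^\infty$.
\item In $\ZFC$, if there is a measurable cardinal above a Woodin cardinal, then $\RR=M^\infty$ after collapsing the first $\omega$ measurable cardinals.
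\end{itemize}
Both results rest on a structure theorem: if $\lambda$ is the supremum of infinitely many measurable cardinals, then every recognizable set is the image of a recognizable bounded subset of $\lambda$ in an iterated ultrapower.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A machine can specify an object by writing it down, or by picking it out when it is offered as an input. Hamkins and Lewis \cite{HaLew} discovered that the second method is more powerful for machines with infinite running time. For Ordinal Turing Machines with ordinal parameters, the first method is completely understood: by a theorem of Koepke \cite{Ko}, it produces exactly the sets of ordinals in $L$. The second method, called \emph{recognition}, also reaches sets such as $0^\#$.

Let $\RR$ denote the class of sets which are constructible from a recognizable set of ordinals. This class does not depend on the machine formalism. It is also generated by the sets which are implicitly definable over $L$ in the sense of Hamkins and Leahy \cite{HaLea}, and by the unique models of infinitary propositional sentences in $L$ \cite[Lemma 3.22]{CSW}.\footnote{Numbered references to \cite{CSW} follow the arXiv version of December 2015.} One would like to know which inner model, if any, is related to recognition as $L$ is related to computation.

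Carl, Schlicht and Welch \cite{CSW} found a candidate. Let $M_1$ be the canonical inner model with a Woodin cardinal, and let $M^\infty$ be the result of iterating its least measurable cardinal out of the universe. They showed from large cardinals that $M^\infty$ describes recognizability for subsets of countable ordinals. They also showed that under determinacy it contains the recognizable subsets of $\omega_1$. Their main open problem is whether this extends to all sets of ordinals. In particular, they asked whether every recognizable set is in $M_1$ when there is a proper class of Woodin cardinals \cite[Question 5.1]{CSW}.

In this paper we determine the whole recognizable universe. Our main result, Theorem \ref{main}, states that
\[ \RR=M^\infty \]
holds in every model of $\ZF+\AD$. There is no restriction on the size of the sets or the parameters, which may lie above $\Theta$, and we do not assume $V=L(\mathbb R)$. Over any model of $\ZFC$ with a measurable cardinal above a Woodin cardinal, the same equation is forced by $\Col(\omega,\lambda)$, where $\lambda$ is the supremum of the first $\omega$ measurable cardinals. Thus a positive answer to their question can always be forced, and it is compatible with every large cardinal axiom that survives this small forcing.

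We do not claim that large cardinals imply the equation outright. Under the hypothesis of our theorem the collapse cannot be omitted, since in $M_2$ there is a recognizable subset of $\omega_1$ outside $M_1$ (Corollary \ref{M2}). This example answers \cite[Question 4.11]{CSW}. We also show that under $\AD$, recognition from countable sets of ordinals does not lead out of the Chang model, which settles \cite[Question 5.6]{CSW} in that setting.

The upper bounds in \cite{CSW} are proved by making a recognizable set generic over a countable iterate of $M_1$ and building a second generic filter. This requires that the set is constructible from a real. Our first step removes the obstacle. We show in $\ZFC$ that a recognizable set can be pulled back along iterated ultrapowers, with a smaller parameter each time, until it is bounded in $\lambda$ (Theorem \ref{descent}). So no recognizable set carries information beyond $V_\lambda$. Under $\AD$ we apply this inside $\HOD$ and find that every recognizable set is constructible from a real.

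A genericity iteration then places the set in an iterate of $M_1$. For large sets this is not enough, because the set might encode measures of that iterate. Our second step shows that it survives when the least measure is iterated away (Theorem \ref{survive}). Here we cut a witness for recognizability into countably many pieces which lie in the ultrapower, and we use uniqueness to reassemble the set there.

Three ingredients come from \cite{CSW}: the use of genericity iterations, the comparison argument for countable premice, and the observation that an ultrapower embedding which fixes the parameter also fixes the recognized set. Iterated ultrapowers have been used to limit $\Sigma_1$-definability at limits of measurable cardinals by L\"ucke and M\"uller \cite{LM} and by Ben-Neria and L\"ucke \cite{BL}. Lemma \ref{fixed} is related to the study of intersections of iterated ultrapowers by Dehornoy \cite{De}. To our recollection, Schlicht and Welch have also announced work on recognizability in models with measurable cardinals, but we know of no written account.

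Section 2 fixes the definitions and lists the results that we quote. Section 3 contains the structure theorem and its consequences under determinacy. In Section 4 we identify $\RR$ with $M^\infty$ and give the example in $M_2$.

\section{Definitions and basic facts}

We work in $\ZF$ unless stated otherwise. Inner models are transitive and contain all ordinals. We will not need machines, since \cite[Lemma 2.3]{CSW} allows us to use the following definition. Finitely many ordinal parameters can be merged into one by G\"odel pairing.

\begin{definition}
Suppose that $\varphi$ is a $\Sigma_1$-formula and $\alpha$ is an ordinal.
\begin{enumerate}
\item A \emph{solution} of $(\varphi,\alpha)$ is a set $z\subseteq\alpha$ with $L[z]\vDash\varphi(z,\alpha)$.
\item A set is \emph{recognizable} if it is the unique solution of some such pair.
\item The \emph{recognizable universe} is $\RR=\bigcup\{L[x]\mid x\text{ is recognizable}\}$.
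\end{enumerate}
\end{definition}

By \cite[Lemmas 2.4 and 2.7]{CSW}, $\RR$ is the class called the recognizable hull there, and its sets of ordinals form the recognizable closure.

\begin{lemma}\label{basic}
Suppose that $x$ is the unique solution of $(\varphi,\alpha)$.
\begin{enumerate}
\item $x\in\HOD$, and $x$ is the unique solution in every inner model containing it.
\item If $j\colon W\to W'$ is an elementary embedding of inner models with $x\in W$ and $j(\alpha)=\alpha$, then $j(x)=x$.
\item If $j\colon V\to W'$ is an elementary embedding into an inner model with $j(\bar x)=x$ and $j(\bar\alpha)=\alpha$, then $\bar x$ is the unique solution of $(\varphi,\bar\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Being a solution is absolute for inner models. This gives (1) and (2). In (3), a set $z$ solves $(\varphi,\bar\alpha)$ if and only if $j(z)$ solves $(\varphi,\alpha)$.
\end{proof}

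By (1), a recognizable set of a weakly homogeneous forcing extension lies in the ground model and is recognizable there.

We use premice with Mitchell--Steel indexing \cite{MiSt,St10}. We say that \emph{$M_1^\#$ is iterable} if it exists and is $\omega_1+1$-iterable, also for countable stacks of trees. This holds in $\ZFC$ if there is a measurable cardinal above a Woodin cardinal \cite{MiSt,St93}. It also holds under $\AD$, by a theorem of Woodin \cite{MSW} together with the measurability of $\omega_1$.

\begin{definition}
Suppose that $M_1^\#$ is iterable. Let $\mu$ be the least measurable cardinal of $M_1$. Let $M^\xi$ be the $\xi$-th iterate of $M_1$ by its normal measure on $\mu$, and let $\mu_\xi$ be the image of $\mu$. Then $M^\infty=\bigcup_{\xi\in\Ord}M^\xi|\mu_\xi$.
\end{definition}

The universe of $M^\xi|\mu_\xi$ is $V_{\mu_\xi}^{M^\xi}$. Hence $M^\infty$ depends only on $V_{\mu+1}^{M_1}$ and the measure. It is an inner model of $\ZFC$ contained in $M_1$.

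We will use the following known results.

\begin{fact}[Kunen \cite{Ku}]\label{kunen}
Assume $\ZFC$. For each ordinal $\alpha$, only finitely many measurable cardinals carry a normal measure whose ultrapower embedding moves $\alpha$.
\end{fact}

\begin{fact}\label{ADfacts}
Assume $\AD$.
\begin{enumerate}
\item (Solovay, see \cite[Section 28]{Kan}) The club filter on $\omega_1$ is an ultrafilter, and every subset of $\omega_1$ is constructible from a real.
\item (Martin and Paris, see \cite{Kl}) For $\tau\in\{\omega,\omega_1\}$, the sets $\{\beta\in C\mid\cof(\beta)=\tau\}$ with $C$ club in $\omega_2$ generate an $\omega_2$-complete normal ultrafilter $\mathcal U_\tau$ on $\omega_2$.
\end{enumerate}
\end{fact}

\begin{fact}[Woodin, see {\cite[Section 7.2]{St10}}]\label{woodin}
Suppose that $M_1^\#$ is iterable and $r$ is a real. There is a countable iteration of $M_1$ with all critical points above $\mu$ and no drop on its main branch, such that $r$ is generic over the last model $N$ for a forcing $\mathbb B\subseteq V_\delta^N$. Here $\delta$ is the Woodin cardinal of $N$, and $V_{\delta+1}^N$ is countable.
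\end{fact}

\section{Recognizable sets and measurable cardinals}

In this section we show that every recognizable set is generated by a small one. No fine structure is involved.

\subsection{Lowering the parameter}

We assume $\ZFC$ in this subsection. For a normal measure $U$, let $N_\xi$ be the $\xi$-th iterated ultrapower of $V$ by $U$. We write $j_{\xi,\zeta}\colon N_\xi\to N_\zeta$ for the iteration maps, and $j_\xi$ or $j^U_\xi$ for $j_{0,\xi}$.

\begin{lemma}\label{fixed}
Suppose that $\alpha$ is an ordinal, $\eta$ is least with $j_\eta(\alpha)>\alpha$, and $\eta>1$. Suppose that $x$ is a set of ordinals with $j_\xi(x)=x$ for all $\xi<\eta$. Then $x\in\ran(j_\eta)$. In particular $\alpha\in\ran(j_\eta)$.
\end{lemma}
\begin{proof}
Suppose that $\xi<\eta$. The iteration by $j_\xi(U)$, as computed in $N_\xi$, has the maps $j_{\xi,\xi+\zeta}$. Since $j_\xi(\alpha)=\alpha$, elementarity shows that $j_\xi(\eta)$ is the least $\zeta$ with $j_{\xi,\xi+\zeta}(\alpha)>\alpha$. Moreover $j_{\xi,\xi+\zeta}(\alpha)=j_{\xi+\zeta}(\alpha)$. Therefore
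\[ \xi+j_\xi(\eta)=\eta. \]
As $j_\xi(\eta)>1$, it follows that $\eta$ is a limit ordinal. It also follows that $j_\xi$ sends the definable class $j_\eta$ to $j_{\xi,\eta}$. Hence for every set $y$,
\begin{equation}\label{range}
j_\xi(j_\eta(y))=j_{\xi,\eta}(j_\xi(y))=j_\eta(y).
\end{equation}

\begin{claim*}
If an ordinal $\beta$ is fixed by $j_\xi$ for all $\xi<\eta$, then $\beta\in\ran(j_\eta)$.
\end{claim*}
\begin{proof}
Since $N_\eta$ is a direct limit, $\beta\in\ran(j_{\xi,\eta})$ for some $\xi<\eta$. So $N_\xi$ satisfies that $j_\xi(\beta)$ is in the range of $j_\xi(j_\eta)$. The claim follows by elementarity.
\end{proof}

Let $\bar x=\{\beta\mid j_\eta(\beta)\in x\}$ and $x'=j_\eta(\bar x)$. Then $x$ and $x'$ agree on $\ran(j_\eta)$. By \eqref{range} and the assumption, both sets are fixed by $j_\xi$ for all $\xi<\eta$. If they were different, then the least element of $x\mathbin{\triangle}x'$ would be fixed by these maps as well. It would lie in $\ran(j_\eta)$ by the claim, which is impossible. Hence $x=j_\eta(\bar x)$.
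\end{proof}

We can now prove the structure theorem.

\begin{thm}\label{descent}
Suppose that $\langle\kappa_n\mid n<\omega\rangle$ is a strictly increasing sequence of measurable cardinals with supremum $\lambda$, and $U_n$ is a normal measure on $\kappa_n$. Suppose that $x$ is the unique solution of $(\varphi,\alpha)$.
\begin{enumerate}
\item There are $\bar\alpha<\lambda$ and a finite composition $k$ of maps of the form $j^{U_n}_\eta$ such that $(\varphi,\bar\alpha)$ has a unique solution $\bar x$, $k(\bar\alpha)=\alpha$ and $k(\bar x)=x$.
\item $x\in L(V_{\kappa_m})$ for some $m<\omega$.
\end{enumerate}
\end{thm}
\begin{proof}
We prove (1) by induction on $\alpha$. If $\alpha<\lambda$, let $k$ be the identity. Suppose that $\alpha\geq\lambda$. By Fact \ref{kunen} there is some $n$ with $j_1^{U_n}(\alpha)=\alpha$. We iterate $U_n$. Since $j_\xi(\alpha)\geq j_\xi(\kappa_n)\geq\xi$ for all $\xi$, there is a least $\eta$ with $j_\eta(\alpha)>\alpha$, and $\eta>1$.

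By Lemma \ref{basic}(2), $j_\xi(x)=x$ for all $\xi<\eta$. By Lemma \ref{fixed} there are $x'$ and $\alpha'$ with $j_\eta(x')=x$ and $j_\eta(\alpha')=\alpha$. Then $\alpha'<\alpha$, because $j_\eta(\alpha)>\alpha$. By Lemma \ref{basic}(3), $x'$ is the unique solution of $(\varphi,\alpha')$. The inductive hypothesis gives a composition $k'$ for $x'$, and we let $k=j_\eta\circ k'$.

For (2), choose $m$ such that $\bar\alpha<\kappa_m$ and all measures used in $k$ are in $V_{\kappa_m}$. Suppose that $j=j_\eta^{U_n}$ is a factor of $k$. Every function from a finite power of $\kappa_n$ to $V_{\kappa_m}$ is in $V_{\kappa_m}$. Hence $j(V_{\kappa_m})$ is the $\eta$-th iterate of the set model $V_{\kappa_m}$ by $U_n$, and this iterate can be formed in $L(V_{\kappa_m})$. So $j$ maps $L(V_{\kappa_m})$ into
\[ L(j(V_{\kappa_m}))\subseteq L(V_{\kappa_m}). \]
Since $\bar x\in V_{\kappa_m}$, it follows that $x=k(\bar x)\in L(V_{\kappa_m})$.
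\end{proof}

\subsection{Determinacy and collapse extensions}

To apply Theorem \ref{descent} under $\AD$, we need measurable cardinals of $\HOD$ below $\omega_2$. In $L(\mathbb R)$ their existence is known from Steel's analysis of $\HOD$ \cite[Section 8]{St10}. We give a direct argument from $\AD$. Let $\HOD_s$ denote the class of sets which are hereditarily definable from ordinals and the single parameter $s$.

\begin{lemma}\label{HOD}
Assume $\AD$, and suppose that $s$ is a sequence of ordinals. Then unboundedly many $\gamma<\omega_2$ are measurable in $\HOD_s$.
\end{lemma}
\begin{proof}
Let $W=\HOD_s$. Suppose that $\gamma<\omega_2$ has cofinality $\omega_1$. The club filter on $\gamma$ is an ultrafilter by Fact \ref{ADfacts}(1), and its restriction to $W$ is an element of $W$. If $\gamma$ is not measurable in $W$, then this restriction is not $\gamma$-complete in $W$. In this case, let $(\nu_\gamma,f_\gamma)$ be the least pair in the canonical well-order of $W$ such that $\nu_\gamma<\gamma$ and $f_\gamma\colon\gamma\to\nu_\gamma$ is not constant on any club.

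Suppose that the lemma fails. Then $f_\gamma$ is defined for $\mathcal U_{\omega_1}$-almost all $\gamma$. By normality, $\nu_\gamma$ has a constant value $\nu$ almost everywhere. Likewise, for each $\xi<\omega_2$, $f_\gamma(\xi)$ has a constant value $f(\xi)<\nu$ for almost all $\gamma$. By taking a diagonal intersection, we obtain $f_\gamma=f\res\gamma$ for almost all $\gamma$.

Since $\mathcal U_\omega$ is an $\omega_2$-complete ultrafilter, there is a club $C\subseteq\omega_2$ such that $f$ is constant on the points of $C$ of countable cofinality. Choose a limit point $\gamma$ of $C$ of cofinality $\omega_1$ with $f_\gamma=f\res\gamma$. The points of $C\cap\gamma$ of countable cofinality contain a club in $\gamma$. This contradicts the choice of $f_\gamma$.
\end{proof}

\begin{thm}\label{real}
Every recognizable set is constructible from a real in each of the following models.
\begin{enumerate}
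\item Any model of $\ZF+\AD$.
\item Any extension of a model of $\ZFC$ by a weakly homogeneous forcing which makes infinitely many measurable cardinals countable.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $x$ is recognizable. Let $W$ be $\HOD$ in the first case and the ground model in the second. Then $x\in W$ and $x$ is recognizable in $W$. By Theorem \ref{descent} in $W$, we have $x\in L(V_\kappa^W)$, where $\kappa$ is one of the first $\omega$ measurable cardinals of $W$. Choose $a\subseteq\kappa$ in $W$ which codes $V_\kappa^W$. Then $x\in L[a]$.

In the second case $\kappa$ is countable, so $a$ is constructible from a real. In the first case $\kappa<\omega_2$ by Lemma \ref{HOD}. So the structure $(\kappa,<,a)$ is coded by a subset of $\omega_1$, and we apply Fact \ref{ADfacts}(1).
\end{proof}

\subsection{Countable sets of parameters}

The descent in Theorem \ref{descent} can be continued transfinitely. This gives the following result about the Chang model $L(\Ord^\omega)$, which will not be used later.

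We say that $x$ is \emph{recognizable from} $s\colon\omega\to\Ord$ if for some $\Sigma_1$-formula $\varphi$, it is the unique $z\subseteq s(0)$ with $L[s,z]\vDash\varphi(z,s)$. This covers recognition with a countable set of ordinals as a parameter. Lemma \ref{basic} holds with $s$ in place of $\alpha$ and $\HOD_s$ in place of $\HOD$.

\begin{thm}
Assume $\AD$. If $x$ is recognizable from some $s\colon\omega\to\Ord$, then $x$ is constructible from a countable sequence of ordinals. In particular $x\in L(\Ord^\omega)$.
\end{thm}
\begin{proof}
By Lemma \ref{HOD} there is some $\kappa<\omega_2$ which is inaccessible in $\HOD_s$ and lies above uncountably many of its measurable cardinals. Until the last paragraph we work in $\HOD_s$ and call this model $V$.

We construct a linear iteration of $V$ with maps $K_{i,h}$, where $K_i=K_{0,i}$, and pairs $(x_i,s_i)$ with $K_i(x_i,s_i)=(x,s)$. Then $x_i$ is recognizable from $s_i$. We start with $(x_0,s_0)=(x,s)$ and stop when $s_i(0)<\kappa$.

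If $s_i(0)\geq\kappa$, use Fact \ref{kunen} to choose a normal measure $U_i\in V_\kappa$ whose ultrapower embedding fixes every $s_i(n)$. Let $\eta_i$ be least such that $k_i=j^{U_i}_{\eta_i}$ moves some $s_i(n)$. By Lemma \ref{fixed}, $(x_i,s_i)$ has a preimage $(x_{i+1},s_{i+1})$ under $k_i$. Let $K_{i,i+1}=K_i(k_i)$, so that $K_{i+1}=K_i\circ k_i$.

At a countable limit $\tau$ we take the direct limit. It is well-founded, since the iteration is linear and internal. We have to check that $x,s\in\ran(K_\tau)$. For $i<\tau$, let $T_i$ be the embedding of $V$ which is built from $\langle k_h\mid i\leq h<\tau\rangle$ as $K_\tau$ is built from $\langle k_h\mid h<\tau\rangle$. Since $K_i$ acts pointwise on countable sequences, we have $K_i(T_i)=K_{i,\tau}$, and hence $K_\tau=K_i\circ T_i$.

Suppose that an ordinal $\beta$ is in $\ran(K_i)$ for all $i<\tau$. Choose $i$ with $\beta\in\ran(K_{i,\tau})$. By elementarity $K_i^{-1}(\beta)\in\ran(T_i)$, so $\beta\in\ran(K_\tau)$. This shows that $s\in\ran(K_\tau)$. Moreover $x$ and $x'=K_\tau(K_\tau^{-1}[x])$ lie in $\ran(K_i)$ for all $i<\tau$. The least element of $x\mathbin\triangle x'$ would therefore lie in $\ran(K_\tau)$, where the two sets agree. So $x=x'$.

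For each $n$ the ordinals $s_i(n)$ are non-increasing in $i$, and $s_{i+1}\neq s_i$ at every step. Hence the construction stops at a countable stage $\tau$, and $x_\tau\in V_\kappa$. The map $K_\tau\res V_\kappa$ is the iteration map of the set model $V_\kappa$ which is determined by $\langle U_i\mid i<\tau\rangle\in V_\kappa$ and the sequence of lengths $t=\langle K_i(\eta_i)\mid i<\tau\rangle$. So $x=K_\tau(x_\tau)\in L[a,t]$, where $a\subseteq\kappa$ codes $V_\kappa$.

In the model of $\AD$, the set $a$ is constructible from a real, as in Theorem \ref{real}. This real and $t$ can be combined into a countable sequence of ordinals.
\end{proof}

\section{The recognizable universe and $M_1$}

We now show that a recognizable set which is constructible from a real is in $M^\infty$, and that $M^\infty\subseteq\RR$.

\subsection{Countably many pieces}

Suppose that $x$ is the unique solution of $(\varphi,\alpha)$. Let $\gamma>\alpha$ be an uncountable regular cardinal of $L[x]$. Then $L_\gamma[x]$ satisfies $\ZFC^-$ and $\varphi(x,\alpha)$. Choose a bijection $\pi\colon L_\gamma[x]\to\gamma$ in $L[x]$. Let $E$ be the image of the membership relation under $\pi$, and let $H$ be the graph of $\pi\res\gamma$. We call the relational structure
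\[ \fA=(\gamma,<,\{\alpha\},x,E,H)\in L[x] \]
a \emph{certificate} for $x$. For $Y\subseteq\gamma$, let $\fA\res Y$ be the substructure with universe $Y$.

\begin{lemma}\label{certificate}
If $(\gamma,<,\{\alpha\},z,E',H')$ is elementarily equivalent to $\fA$, then $z=x$.
\end{lemma}
\begin{proof}
The structure $(\gamma,E')$ satisfies $\ZFC^-$, and $H'$ is an isomorphism between $(\gamma,<)$ and its ordinals. So it is well-founded. The theory of $\fA$ further implies that $z\subseteq\alpha$, and that the transitive collapse is $L_\gamma[z]$ and satisfies $\varphi(z,\alpha)$. Since $\varphi$ is $\Sigma_1$, $z$ is a solution of $(\varphi,\alpha)$.
\end{proof}

The point of the next lemma is that the sequence in (1) need not belong to $Q$.

\begin{lemma}\label{pieces}
Suppose that $x$ is recognizable and $\fA$ is a certificate for $x$ with universe $\gamma$. Suppose that $Q$ is an inner model of $\ZFC$ and $\DD\in Q$ is a family of subsets of $\gamma$ with the following properties.
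\begin{enumerate}
\item There is a sequence $\langle Y_n\mid n<\omega\rangle$ of elements of $\DD$ with union $\gamma$.
\item Any two elements of $\DD$ are contained in some $Z\in\DD$ such that $\fA\res Z\prec\fA$ and $\fA\res Z\in Q$.
\end{enumerate}
Then $x\in Q$.
\end{lemma}
\begin{proof}
The theory of $\fA$ is in $Q$ by (2). Working in $Q$, let $S_0$ be the set of all models of this theory of the form $\fB=(B,<,\{\alpha\},z_\fB,E_\fB,H_\fB)$, where $B\in\DD$ and $<$ is the usual order. Call $S\subseteq S_0$ \emph{extendible} if for all $\fB\in S$ and $Y\in\DD$, some elementary extension of $\fB$ in $S$ has a universe containing $Y$. Let $S^*$ be the union of all extendible sets in $Q$. Then $S^*\in Q$ and $S^*$ is extendible.

\begin{claim*}
If $Z\in\DD$, $\fA\res Z\prec\fA$ and $\fA\res Z\in Q$, then $\fA\res Z\in S^*$.
\end{claim*}
\begin{proof}
Define a decreasing sequence $\langle S_\xi\rangle$ in $Q$ as follows. Let $S_{\xi+1}$ consist of those $\fB\in S_\xi$ which have, for each $Y\in\DD$, an elementary extension in $S_\xi$ whose universe contains $Y$. Take intersections at limits. The sequence stabilizes at an extendible set in $Q$.

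In $V$, let $T$ be the set of all structures $\fA\res Z$ as in the claim. Then $T\subseteq S_0$, and $T$ is extendible by (2). By induction, $T\subseteq S_\xi$ for all $\xi$. Hence $T\subseteq S^*$.
\end{proof}

Suppose that $\fB\in S^*$ has universe $B$. In $V$ we use a well-order of $S^*$ to choose an elementary chain $\fB=\fB_0\prec\fB_1\prec\cdots$ in $S^*$ such that the universe of $\fB_{n+1}$ contains $Y_n$. The union of the chain has universe $\gamma$ and is elementarily equivalent to $\fA$. By Lemma \ref{certificate}, $z_\fB=x\cap B$. By the claim, the universes of the structures in $S^*$ cover $\gamma$. Hence $x=\bigcup\{z_\fB\mid\fB\in S^*\}\in Q$.
\end{proof}

\subsection{Removing the measures}

We first treat a single ultrapower. Recognizability and countability refer to $V$.

\begin{lemma}\label{successor}
Suppose that $P$ is an inner model of $\ZFC$ in which $\nu<\kappa$ are measurable and there is a measurable cardinal above $\kappa$. Let $j\colon P\to Q$ be the ultrapower by a normal measure $U\in P$ on $\nu$, and let $\FF=([\kappa]^{\leq\nu})^P$. Suppose that $\kappa$ is the union of countably many elements of $\FF$. Then every recognizable set $x\in L(V_\kappa^P)$ is in $Q$.
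\end{lemma}
\begin{proof}
Choose $a\subseteq\kappa$ in $P$ which codes $V_\kappa^P$, and let $b=j(a)\subseteq\kappa$. The models $P$ and $L[a]$ have the same functions from $\nu$ to $\kappa$. So the ultrapower by $U$ formed inside $L[a]$ is a map $j'\colon L[a]\to L[b]$ with $j'(a)=b$. In particular $b\in L[a]$, and $b$ is definable in $(L[a],\in,a)$ from an ordinal $\beta_0<\kappa$ which codes $U$.

The measurable cardinal above $\kappa$ yields $a^\#\in P$ and $b^\#\in Q$. Let $I$ be the class of Silver indiscernibles for $L[a]$. This is the unique club class of ordinals above $\kappa$ which is indiscernible for $(L[a],\in,a)$ over parameters below $\kappa$ and generates the model together with these parameters. We write $t^a$ and $t^b$ for the interpretations of a Skolem term $t$ in $(L[a],\in,a)$ and $(L[b],\in,b)$.

\begin{claim*}
$I$ is also the class of Silver indiscernibles for $L[b]$. Hence it is definable in $Q$.
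\end{claim*}
\begin{proof}
Indiscernibility holds because $b$ is definable from $\beta_0$. The elements of $I$ are inaccessible in $L[a]$ and hence fixed by $j'$. Every element of $L[b]$ has the form $j'(f)(\nu)$, where $f=t^a(\vec\beta,\vec c)$ with $\vec\beta$ from $\kappa$ and $\vec c$ from $I$. Since $j'(f)=t^b(j'(\vec\beta),\vec c)$, the class $\kappa\cup I$ generates $L[b]$.
\end{proof}

Let $\fA\in L[x]\subseteq L[a]$ be a certificate for $x$ with universe $\gamma$. Fix a limit point $\rho$ of $I$ with $\fA\in L_\rho[a]$, and let $J=I\cap\rho\in Q$. The models $L_\rho[a]\prec L[a]$ and $L_\rho[b]\prec L[b]$ are generated by $\kappa\cup J$. Fix $\vec\beta_1$ from $\kappa$ and $\vec c_1$ from $J$ which define $\fA$ in $L_\rho[a]$. For $F\in\FF$ let
\[ Y_F=\gamma\cap\{t^b(\vec\beta,\vec c)\mid t\text{ is a Skolem term},\ \vec\beta\in F^{<\omega},\ \vec c\in[J]^{<\omega}\}. \]
Since $Q$ is closed under $\nu$-sequences in $P$, we have $\FF=([\kappa]^{\leq\nu})^Q$. Therefore $\DD=\{Y_F\mid F\in\FF\}$ is in $Q$.

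By assumption $\kappa$ is the union of an increasing sequence $\langle F_n\mid n<\omega\rangle$ in $\FF$. Then $\gamma=\bigcup_nY_{F_n}$, so condition (1) of Lemma \ref{pieces} holds. Since $\FF$ is closed under finite unions, condition (2) follows from the next two claims.

\begin{claim*}
$\fA\res Y_F\in Q$ for every $F\in\FF$.
\end{claim*}
\begin{proof}
Any tuple from $Y_F$ can be written as $(t_1^b(\vec\beta,\vec c),\dots,t_l^b(\vec\beta,\vec c))$, where $\vec\beta$ is from $F$ and $\vec c$ is an increasing tuple from $J$ which includes $\vec c_1$. That it satisfies a given relation $R$ of $\fA$ is a statement in $L_\rho[a]$ about $\vec c$ and the ordinals $\vec\beta,\beta_0,\vec\beta_1$. By indiscernibility, its truth value depends only on $R$, the terms, $\vec\beta$, and the positions of $\vec c_1$ in $\vec c$.

The set of such data for which the statement is true belongs to $P$. It is a subset of $Q$ of size at most $\nu$ in $P$, so it belongs to $Q$. From this set, $F$, $b$ and $J$, we can define $\fA\res Y_F$ in $Q$.
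\end{proof}

\begin{claim*}
Every $F\in\FF$ is contained in some $F'\in\FF$ with $\fA\res Y_{F'}\prec\fA$.
\end{claim*}
\begin{proof}
We work in $P$. Suppose that $t$ is a Skolem term with $n$ places for indiscernibles and $\vec\beta$ is from $\kappa$. Let $\vec e$ list the first $n$ elements of $J$. If $t^a(\vec\beta,\vec e)$ is an ordinal, then it belongs to $L_\rho[b]$. So we can choose a term $u$, a tuple $\vec\beta'$ from $\kappa$ and a tuple $\vec d$ from $J$ above $\vec e$ with
\[ t^a(\vec\beta,\vec e)=u^b(\vec\beta',\vec e,\vec d). \]
By indiscernibility, this equation remains true if $(\vec e,\vec d)$ is replaced by any increasing tuple from $J$ of the same length.

Let $F'$ be the closure of $F\cup\{\beta_0\}\cup\vec\beta_1$ under the operations $\vec\beta\mapsto\vec\beta'$ for all $t$. Then $F'\in\FF$. Let $X$ be the Skolem hull of $F'\cup J$ in $L_\rho[a]$. As $J$ has no largest element, the displayed equations give $X\cap\gamma\subseteq Y_{F'}$. The reverse inclusion holds because $b\in X$. Finally $\fA\res(X\cap\gamma)\prec\fA$, since $\fA\in X\prec L_\rho[a]$.
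\end{proof}

Lemma \ref{pieces} now shows that $x\in Q$.
\end{proof}

\begin{thm}\label{survive}
Suppose that $W$ is an inner model of $\ZFC$ with infinitely many measurable cardinals, and let $\langle\kappa_n\mid n<\omega\rangle$ list the first $\omega$ of them. Suppose that each $V_{\kappa_n}^W$ is countable. Let $W_\xi$ be the $\xi$-th iterate of $W$ by a normal measure on $\kappa_0$ in $W$. Then every recognizable set $x\in W$ belongs to $W_\xi$ for all $\xi$.
\end{thm}
\begin{proof}
Let $i_{\xi,\zeta}\colon W_\xi\to W_\zeta$ be the iteration maps, and suppose that $x$ is the unique solution of $(\varphi,\alpha)$. We argue by induction.

Suppose that $x\in W_\xi$. Let $P=W_\xi$, $i=i_{0,\xi}$ and $\nu=i(\kappa_0)$. By Theorem \ref{descent} in $P$, there is some $m\geq1$ such that $x\in L(V_\kappa^P)$ for $\kappa=i(\kappa_m)$. Every ordinal below $\kappa$ is a value of $i(f)$ for some $f\colon[\kappa_0]^{<\omega}\to\kappa_m$ in $W$. There are only countably many such $f$, and each set $\ran(i(f))$ has size at most $\nu$ in $P$. So $x\in W_{\xi+1}$ by Lemma \ref{successor}.

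Now suppose that $\eta$ is a limit and $x\in W_\xi$ for all $\xi<\eta$. Choose $\xi<\eta$ such that $i_{\xi,\eta}(\alpha)$ is minimal. Then $i_{\xi,\zeta}(\alpha)=\alpha$ whenever $\xi\leq\zeta<\eta$, since otherwise
\[ i_{\zeta,\eta}(\alpha)<i_{\zeta,\eta}(i_{\xi,\zeta}(\alpha))=i_{\xi,\eta}(\alpha). \]
By Lemma \ref{basic}(2), these maps also fix $x$. If $i_{\xi,\eta}(\alpha)=\alpha$, then $x=i_{\xi,\eta}(x)\in W_\eta$. Otherwise $i_{\xi,\eta}$ is the first map in the iteration of $W_\xi$ which moves $\alpha$. Then Lemma \ref{fixed}, applied in $W_\xi$, shows that $x\in\ran(i_{\xi,\eta})\subseteq W_\eta$.
\end{proof}

The first paragraph of the next proof follows \cite[Lemma 4.3 and Theorem 4.9]{CSW}.

\begin{thm}\label{upper}
Suppose that $M_1^\#$ is iterable. If $x$ is recognizable and constructible from a real, then $x\in M^\infty$.
\end{thm}
\begin{proof}
Suppose that $x$ is the unique solution of $(\varphi,\alpha)$ and $x\in L[r]$ for a real $r$. Take $N$ and $\mathbb B$ as in Fact \ref{woodin}. Then $x=\dot x^g$ for a name $\dot x\in N$ and an $N$-generic filter $g\subseteq\mathbb B$. Some $p\in g$ forces that $\dot x$ is a solution of $(\varphi,\alpha)$. Since $N$ contains only countably many subsets of $\mathbb B$, every $q\leq p$ lies in an $N$-generic filter $h\in V$. Then $\dot x^h=x$ by uniqueness. It follows that $x=\{\beta<\alpha\mid p\Vdash\check\beta\in\dot x\}\in N$.

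Theorem \ref{survive} applies to $W=N$, since the first $\omega$ measurable cardinals of $N$ lie below its Woodin cardinal. The iteration from $M_1$ to $N$ has all critical points above $\mu$. So $\mu$ is the least measurable cardinal of $N$, and $V_{\mu+2}^N=V_{\mu+2}^{M_1}$. Hence the image of $\mu$ in $W_\xi$ is $\mu_\xi$, and $V_{\mu_\xi}^{W_\xi}=V_{\mu_\xi}^{M^\xi}$. For $\xi>\alpha$ we obtain $x\in V_{\mu_\xi}^{W_\xi}\subseteq M^\infty$.
\end{proof}

\subsection{Recognizing the levels of $M^\infty$}

Call a premouse \emph{plain} if it is passive and $1$-small, satisfies $\ZFC^-$, has a largest cardinal, and has no total extender on its sequence. For every $\xi$ the premouse
\[ R_\xi=M^\xi|(\mu_\xi^+)^{M^\xi} \]
is plain, and every element of $M^\infty$ belongs to some $R_\xi$.

We use Steel's notion of $\Pi^1_2$-iterability for countable $1$-small premice \cite{St95}. It is a $\Pi^1_2$ condition on codes which follows from $\omega_1+1$-iterability. An iteration tree of limit length is \emph{short} if the height of its common part $C$ is not Woodin in $L[C]$. The coiteration of an $\omega_1+1$-iterable premouse with a $\Pi^1_2$-iterable one terminates successfully, provided that the trees at all limit stages are short. See \cite[Section 2]{St95} and the first claim in the proof of \cite[Lemma 4.6]{CSW}.

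The next lemma is essentially contained in that proof. We include the argument because the statement is not isolated there.

\begin{lemma}\label{compare}
Suppose that $M$ and $N$ are countable plain premice of the same height $\theta$. If $M$ is $\omega_1+1$-iterable and $N$ is $\Pi^1_2$-iterable, then $M=N$.
\end{lemma}
\begin{proof}
Every nontrivial branch of a normal tree on a plain premouse drops. Otherwise, by the initial segment condition, the normal measure of its first extender would be a total extender on the sequence of the premouse. So at any limit stage of the coiteration, the model on the $M$-side is either $M$, which has no Woodin cardinal, or the result of a drop. In both cases it provides a Q-structure for the common part, and by $1$-smallness the trees are short. Hence the coiteration succeeds.

The rest of the argument is symmetric in $M$ and $N$. We can therefore assume that the main branch on the $N$-side does not drop and ends in an initial segment of the last model $M^*$ on the $M$-side. Then $N$ is not moved, and $N\unlhd M^*$.

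Suppose that $M\neq N$. Let $P_i$ be the models on the $M$-side, $E_i$ the extenders used, and $\nu_i$ their indices. Each $\nu_i$ is a cardinal of $N$ or equals $\theta$, and $P_i$ agrees with $N$ below $\nu_i$. Hence no extender with index below $\nu_i$ is total over $P_i|\nu_i$. By the initial segment condition each $E_i$ is a normal measure, so the iteration is linear. It drops at the first step and only finitely often. At all remaining steps it uses the first total extender of the current model.

The iteration below stage $\theta$ can therefore be carried out in $M$ from finitely many parameters. Since $M\vDash\ZFC^-$, we have $P_i\in M$ for $0<i<\theta$. As $M^*$ has height at least $\theta$, the iteration cannot stop before stage $\theta$. Then the $\nu_i$ for $i<\theta$ are cardinals of $N$ which are unbounded in $\theta$. This is impossible, since $N$ has a largest cardinal.
\end{proof}

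\begin{lemma}\label{lower}
Suppose that $M_1^\#$ is iterable. Then $M^\infty\subseteq\RR$.
\end{lemma}
\begin{proof}
Call a plain premouse $N$ of any size \emph{good} if every countable premouse which embeds elementarily into $N$ is $\Pi^1_2$-iterable. Consider the tree of attempts to build a code for a premouse, an elementary embedding of this premouse into $N$, and a branch of the Shoenfield tree on $\omega\times\omega_1^V$ witnessing that it is not $\Pi^1_2$-iterable. This tree is in $L[N]$. In any inner model containing $N$, it is well-founded if and only if $N$ is good there. So goodness is absolute for inner models, and it is a $\Sigma_1$ statement about $N$ and $\omega_1^V$ in $L[N]$.

The premouse $R_0$ is good, since iterability passes to premice which embed into it. So $R_0$ is good in $M_1$. By elementarity $R_\xi$ is good in $M^\xi$, and hence in $V$.

\begin{claim*}
$R_\xi$ is the only good plain premouse of its height.
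\end{claim*}
\begin{proof}
Suppose that $N$ is another one. In the $\ZFC$ model $L[M_1^\#,N]$, take a countable elementary substructure of a large $H_\chi$ which contains $M_1^\#$, $\xi$ and $N$. Let $\bar\xi$ and $\bar N$ be the images of $\xi$ and $N$ under the transitive collapse. The image of $R_\xi$ is $R_{\bar\xi}$, by the absoluteness of linear iterations. So $\bar N$ and $R_{\bar\xi}$ are distinct countable plain premice of the same height. The first is $\Pi^1_2$-iterable because $N$ is good, and the second is $\omega_1+1$-iterable. This contradicts Lemma \ref{compare}.
\end{proof}

A plain premouse is coded by a subset of its height via its canonical well-order and G\"odel pairing. By the claim, the code of $R_\xi$ is recognizable, with the height of $R_\xi$ and $\omega_1$ as parameters. Hence $R_\xi\subseteq\RR$ for all $\xi$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
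\leavevmode
\begin{enumerate}
\item $\ZF+\AD$ implies that $\RR=M^\infty$.
\item Assume $\ZFC$ and that there is a measurable cardinal above a Woodin cardinal $\delta$. Let $\lambda<\delta$ be the supremum of the first $\omega$ measurable cardinals. If $\lambda\leq\theta<\delta$, then $\Col(\omega,\theta)$ forces that $\RR=M^\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
In (2), the forcing is homogeneous, and it preserves the Woodin cardinal and the measurable cardinal above it. So in both cases $M_1^\#$ is iterable in the model under consideration. There every recognizable set is constructible from a real by Theorem \ref{real}, and hence lies in $M^\infty$ by Theorem \ref{upper}. Since $M^\infty$ is an inner model, $\RR\subseteq M^\infty$. The reverse inclusion is Lemma \ref{lower}.
\end{proof}

In these models $\RR$ thus satisfies $\ZFC$ (compare \cite[Question 5.7]{CSW}), and every recognizable set of ordinals is in $M_1$.

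\begin{cor}
\leavevmode
\begin{enumerate}
\item Assume $\ZFC$ and that there is a proper class of Woodin cardinals. Then for every $\theta\geq\lambda$, $\Col(\omega,\theta)$ forces that there is a proper class of Woodin cardinals and $\RR=M^\infty$.
\item Assume $\AD$. Then $\RR=M^\infty$ in every extension by a weakly homogeneous forcing which adds no reals. In particular this holds in the $\mathbb P_{\max}$-extension of $L(\mathbb R)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first part is immediate. In the second, every recognizable set of the extension is recognizable in the ground model, so it is in $M^\infty$. The proof of Lemma \ref{lower} needs iterability only to see that $R_0$ is good, and that for countable $\xi$, $R_\xi$ is the only $\Pi^1_2$-iterable plain premouse of its height. These statements concern hereditarily countable sets, so they remain true in the extension.
\end{proof}

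\subsection{The collapse cannot be omitted}

We end with a model of the hypothesis of Theorem \ref{main}(2) in which $\RR\neq M^\infty$. We assume $\ZFC$ and that every real has a sharp.

Let $u_1=\omega_1,u_2,\dots$ be the uniform indiscernibles. Recall that $u_{n+1}$ is the supremum of $(u_n^+)^{L[r]}$ over all reals $r$, and that every ordinal below $u_{n+1}$ has the form $t^{L[r]}(r,u_1,\dots,u_n)$ for a Skolem term $t$ and a real $r$. The \emph{shift maps} replace $u_1,\dots,u_n$ in such an expression by $u_{k_1},\dots,u_{k_n}$, where $k_1<\dots<k_n$. Every $\Sigma^1_3$ set is the projection of its Martin--Solovay tree, which is obtained in an absolute way from the defining formula and the shift maps (see \cite{MaSo} and \cite[Sections 14 and 15]{Kan}). The following consequence is folklore.

\begin{lemma}\label{correct}
Suppose that $W$ is an inner model of $\ZFC$ in which every real has a sharp, and that $u_1^W=u_1$ and $u_2^W=u_2$. Then $W$ is $\Sigma^1_3$-correct.
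\end{lemma}
\begin{proof}
For every real $r$ there is a real $s\in W$ with $(u_1^+)^{L[r]}<(u_1^+)^{L[s]}$. By indiscernibility in $L[r,s]$, the same holds with $u_n$ in place of $u_1$. By induction, $u_n^W=u_n$ for all $n$. Every ordinal below $u_{n+1}$ therefore has a representation with a real from $W$. So $W$ computes the shift maps correctly and has the same Martin--Solovay trees as $V$. The lemma follows from the absoluteness of well-foundedness.
\end{proof}

\begin{thm}\label{wellorder}
Suppose that $\vec r=\langle r_i\mid i<\omega_1\rangle$ enumerates the reals, and that the set of codes for proper initial segments of $\vec r$ is defined by a $\Sigma^1_4$-formula $\psi$ without parameters. Then the subset $x$ of $\omega_1$ which codes $\vec r$ by G\"odel pairing is recognizable.
\end{thm}
\begin{proof}
Consider the condition on $z\subseteq\omega_1$ that $z$ is the code of an $\omega_1$-sequence of reals and the following statements hold in $L[z]$.
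\begin{enumerate}
\item Every real has a sharp, and the first two uniform indiscernibles are $u_1^V$ and $u_2^V$.
\item Every proper initial segment of the sequence has a code which satisfies $\psi$.
\end{enumerate}
These statements can be evaluated in $L_\chi[z]$ for $\chi=\aleph_\omega^V$. So the condition is $\Sigma_1$ over $L[z]$ in ordinal parameters. It holds for $x$, since $L[x]$ contains all reals.

If it holds for $z$, then $L[z]$ is $\Sigma^1_3$-correct by Lemma \ref{correct}. Hence $\psi$ is upwards absolute from $L[z]$ to $V$. So every proper initial segment of the sequence coded by $z$ is an initial segment of $\vec r$, and $z=x$.
\end{proof}

\begin{cor}\label{M2}
In the canonical inner model $M_2$ with two Woodin cardinals, $M_1^\#$ is iterable and there is a recognizable subset of $\omega_1$ which is not in $M_1$.
\end{cor}
\begin{proof}
In $M_2$ there is a measurable cardinal above a Woodin cardinal. By \cite{St95}, its canonical enumeration of the reals satisfies the hypothesis of Theorem \ref{wellorder}. The resulting set $x$ constructs every real of $M_2$, including $M_1^\#$. Hence $x\notin M_1$.
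\end{proof}

\section{Conclusion and questions}

Koepke's theorem now has an exact counterpart for recognition. Under determinacy, and after a small collapse in the presence of large cardinals, ordinal machines compute $L$ and their recognizable sets generate $M^\infty$.

Our proofs rely on the uniqueness of a solution. We do not know whether they extend to a perfect set theorem for arbitrary ordinals.

\begin{question}
Assume $\AD$, and suppose that $(\varphi,\alpha)$ has a solution outside $M^\infty$. Is there an injection from the reals into the set of its solutions?
\end{question}

Lemma \ref{fixed} does not depend on the model of computation. This suggests a global form of \cite[Question 5.5]{CSW}.

\begin{question}
Suppose that there is a proper class of Woodin cardinals, and allow machines to use the operator $z\mapsto M_n^\#(z)$. After the first $\omega$ measurable cardinals are collapsed, is the resulting recognizable universe obtained by iterating the least measurable cardinal of $M_{n+1}$ out of the universe?
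\end{question}

\end{document}
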